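# The Phase Transition of Convex Recovery for Positive Streams of Pulses

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask how many positive point sources a convex program can recover from a low-pass image when the sources are placed at random and no separation is imposed. For $m$ Fourier coefficients in dimension $d$, we prove that the answer is of order $m/(d\log d)$, uniformly in the cutoff frequency. The guarantees based on sums of squares stop at a fraction of $m$ that is exponentially small in $d$. In high dimension the program fails above $(1+\varepsilon)m/(d\log d)$ for every cutoff, so positivity does not reach the parameter count $m/(d+1)$. When the cutoff is $d^{o(1)}$ the transition is sharp: below $(1-\varepsilon)m/(d\log d)$, recovery is exact and the localization is robust to noise.

## I. Introduction

Many instruments record a superposition of shifted copies of one pulse with non-negative weights. In fluorescence microscopy the shifts are positions of molecules. In multidimensional spectroscopy and in mixture estimation, each source carries many more coordinates. A basic figure of merit in all these problems is the number of sources that a single measurement can hold.

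Fix an integer cutoff $f_c\ge1$, and put $M=2f_c+1$ and $m=M^d$. We work on the torus $\mathbb T=(\mathbb R/M\mathbb Z)^d$, so the unit of length is the Nyquist interval. The data are
$$
y=g*\mu+\tilde n,\qquad \mu=\sum_{t\in T}c_t\delta_t,\quad c_t>0,\qquad \|\tilde n\|_1\le\delta. \tag{I.1}
$$
The pulse $g$ is real, and $\hat g(k)\ne0$ exactly for the $m$ frequencies with $\|k\|_\infty\le f_c$. The Dirichlet and Fejér kernels are examples. We estimate $\mu$ by the gridless form of the program studied by Bendory [1]:
$$
\min_\nu\ \|\nu\|_{TV}\quad\text{subject to}\quad \|y-g*\nu\|_1\le\delta,\quad \nu\ge0. \tag{I.2}
$$
Its success is governed by *dual certificates*, which here are non-negative trigonometric polynomials that vanish on $T$.

In one dimension, positivity is as strong as one could hope. Any $f_c=(m-1)/2$ sources are recovered from exact data [4], [5], and this matches the count of parameters. Stability in one and two dimensions is treated in [1], [2] for Rayleigh-regular supports, by multiplying certificates for separated sets [3]. Higher dimensions and the localization of the recovered support are raised as questions in [1]. Other works study a fixed number of colliding sources [6]–[9] or well-separated ones [10]. None of these results gives the capacity of (I.2). A large random sample contains clusters of every size, and a product of $r$ certificates leaves each factor only about $m/r^d$ frequencies.

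For sources in general position, two benchmarks are known. The parameter count allows at most about $m/(d+1)$ sources. Prony-type and subspace methods [11], [12], as well as the standard sum-of-squares certificates, reach about $(f_c+1)^d$ sources, which is roughly $m/2^d$ for a large cutoff. The work closest to ours is that of García, Hernández, Junca and Velasco [13]. For algebraic moments they bound the convex program by the analogues of these two benchmarks, and they state the belief that the parameter count is the truth.

For Gaussian measurements of a vector of length $N\gg m$, Donoho and Tanner [14] found a sharp transition at $m/(2\log(N/m))$ non-zero entries. This paper proves a law of that kind for (I.2), where the measurements are deterministic and the dictionary is a continuum. The threshold lies at neither benchmark.

Throughout, $c$ and $C$ are positive constants that may change between lines. They may depend on $\varepsilon$ when it appears, but never on $d$ or $f_c$. The dimension is large, and $o(\cdot)$ refers to $d\to\infty$, uniformly in $f_c$. The *degree* of a trigonometric polynomial is its largest degree in one coordinate. The *jet* of a function at a point is its value together with its gradient. Norms of functions use Lebesgue measure, $\|\cdot\|$ is the $L^2$ or operator norm, and $\operatorname{avg}$ is the mean over the torus. We often use the fact that evaluations at $n$ random points are almost surely linearly independent on any fixed space of trigonometric polynomials of dimension at least $n$.

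Section II states the results and compares them with earlier work. Sections III–V contain the proofs, and Section VI lists what remains open.

## II. Main Results

From now on, $T$ consists of $n$ independent uniform points of $\mathbb T$. The amplitudes are arbitrary and may depend on $T$.

**Definition II.1.** The set $T$ is *recoverable* if, for all positive amplitudes, $\mu$ is the only solution of (I.2) with $\delta=0$.

The first two theorems hold for every cutoff. Together they determine the capacity of (I.2) up to an absolute constant.

**Theorem II.2.** *Let $0<\varepsilon<1$, $d\ge d_0(\varepsilon)$ and $f_c\ge1$. Suppose that*
$$n\ge(1+\varepsilon)\frac{m}{d\log d}.$$
*Then, with probability at least $1-e^{-d}$, for all positive amplitudes the program (I.2) with $\delta=0$ has a solution with a continuous, strictly positive density. In particular, $T$ is not recoverable.*

**Theorem II.3.** *There are absolute constants $c_0>0$ and $d_0$ such that, if $d\ge d_0$, $f_c\ge1$ and*
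$$n\le c_0\frac{m}{d\log d},$$
*then $T$ is recoverable with probability at least $1-e^{-d}$.*

For a moderate cutoff, the constant in Theorem II.2 is exact.

**Theorem II.4.** *For every $0<\varepsilon<1$ there are $\eta>0$ and $d_0$ such that, if $d\ge d_0$, $1\le f_c\le d^\eta$ and*
$$n\le(1-\varepsilon)\frac{m}{d\log d},$$
*then $T$ is recoverable with probability at least $1-e^{-d}$.*

To treat noise, put
$$\omega_T(x)=\prod_{t\in T}\min\{1,|x-t|^2\}.$$
Let $\operatorname{cond}(g)$ be the least constant such that every trigonometric polynomial $q$ of degree at most $f_c$ can be written as $g(-\,\cdot)*w$ with $\|w\|_\infty\le\operatorname{cond}(g)\|q\|_\infty$. It equals $1$ for the ideal low-pass filter.

**Theorem II.5.** *Assume the hypotheses of Theorem II.4, or those of Theorem II.3 with $f_c\le d^8$. With probability at least $1-e^{-d}$, for all amplitudes and all noise obeying (I.1), every feasible point $\nu$ of (I.2) satisfies*
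$$\int\omega_T\,d\nu\le C\operatorname{cond}(g)\,\delta.$$

*Remark II.6.* For $f_c\le d^{1/4}$, the proof shows that $\omega_T(x)=\min\{1,\operatorname{dist}(x,T)^2\}$ on the same event. The recovered mass at distance more than $s\le1$ from the sources is then at most $C\operatorname{cond}(g)\delta/s^2$. This is a $\sqrt\delta$ localization bound of the kind asked for in [1].

*Remark II.7.* Here is a heuristic for the threshold. The Dirichlet kernel has Euclidean width of order one, so a unit cube contains $d^{d/2+o(d)}$ nearly orthogonal shifts of it. Inserting $N/m=d^{d/2}$ in the Donoho–Tanner formula gives $m/(d\log d)$.

We close this section by placing the results and the methods in the literature.

- Theorem II.3 exceeds the benchmark $(f_c+1)^d\le(2/3)^dm$ by a factor exponential in $d$. Beyond that benchmark, no certificate is a sum of squared moduli of polynomials with frequencies in $\{0,\dots,f_c\}^d$.
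- Theorem II.2 shows that the trigonometric counterpart of the belief in [13] fails for typical supports, by a factor of $\log d$.
- Unlike [1], [2], we assume neither a grid nor Rayleigh regularity. In exchange, the support is random and the dimension is large. Certificates beyond sums of squares appear for a related tensor problem in [17], far below its parameter count.
- Several ideas are borrowed. Controlling a certificate through random signs goes back to work such as [15], [16], and we create the signs with a ghost sample, as in symmetrization. The sequential construction in Lemma IV.2 is in the spirit of [18]. The density in Section III is a stopped multiplicative chaos [19]. Localization by a narrow-band window, used in Section V, is Beurling's classical device.

## III. Proof of Theorem II.2

It suffices to show that no non-zero $q\ge0$ of degree at most $f_c$ vanishes on $T$. In that case the moment vector of $\mu$ is interior to the dual of the cone of non-negative polynomials. This dual cone is the closure of the convex set of moment vectors of positive continuous densities, and the two sets have the same interior. Such a density solves (I.2), since all feasible measures have equal mass.

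By monotonicity, take $n=\lceil(1+\varepsilon)m/(d\log d)\rceil$. Put $b=\lfloor f_c/d^2\rfloor$ and $F=f_c+b$. The first lemma prevents a certificate from hiding in an atypical part of a large torus.

**Lemma III.1.** *If a non-zero $q\ge0$ of degree at most $f_c$ vanishes on $T$, then so does some $\tilde q$ of degree at most $F$ with $\operatorname{avg}\tilde q=1$ and $0\le\tilde q\le(2d^2+2)^d$.*

*Proof.* Give the polynomials with frequencies in $\{0,\dots,b\}^d$ the inner product $\operatorname{avg}(p\bar p'q)$. For an orthonormal basis $\{p_j\}$, put $B=\sum|p_j|^2$. Then $\operatorname{avg}(Bq)=(b+1)^d$.

Also, $B(x)q(x)$ is the maximum of $|p(x)|^2q(x)$ over unit vectors $p$. Each $|p|^2q$ is non-negative, with mean one and degree at most $F$, so it is bounded by $(2F+1)^d$. Take $\tilde q=Bq/(b+1)^d$. ∎

Within this section we rescale the torus to side $M'=2F+b+1$ and volume $m'=(1+o(1))m$. Define
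$$
\Phi_1(x)=\frac{\sin\pi x}{M'\sin(\pi x/M')}\cdot\frac{\sin(\pi(b+1)x/M')}{(b+1)\sin(\pi x/M')},\qquad \Psi_1=\Phi_1*\Phi_1,
$$
and let $\Phi,\Psi$ be the $d$-fold tensor powers. The multiplier of $\Phi_1$ is a trapezoid of height one, flat on $|k|\le F$. Thus $\Phi$ and $\Psi$ reproduce polynomials of degree at most $F$, their $L^2$ and $L^\infty$ norms are at most one, and $\|\Psi_1-\Phi_1\|_\infty\le d^{-2}$. We need three further estimates.

First, $|\Phi_1(x)|\le\min\{1,1/(2|x|),Cd^2/x^2\}$ for $|x|\le M'/2$. Hence $\|\Phi\|_1\le(C\log d)^d=d^{o(d)}$.

Second, $|\Phi_1(x)|\le e^{-cx^2}$ for $|x|\le1$. Hence $\int|\Phi_1|^s$ and $\int|\Psi_1|^s$ are at most $C/\sqrt s$ for $2\le s\le d$. Put $\sigma=d^{-10}$. By Markov's inequality with $s=d/\log d$, the sets $\{|\Phi|>\sigma/2\}$ and $\{|\Psi|>\sigma/2\}$ have volume at most
$$v=d^{-d/2+o(d)}.$$

Third,
$$
\|\Phi\|_4\le e^{-cd},\qquad \iint|\Phi(y)\Phi(y')|\,\Psi(y-y')^2\,dy\,dy'\le e^{-cd}. \tag{III.1}
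$$
Both expressions factor over the coordinates. The functions $\Phi_1,\Psi_1$ are $4$-Lipschitz, $\Phi_1(0)=1$, and $1/2\le\Phi_1\le1-c$ on $[1/20,1/10]$. This gives $\int\Phi_1^4\le1-c$. The one-dimensional double integral is at most
$$1-\tfrac12\iint(|\Phi_1(y)|-|\Phi_1(y')|)^2\Psi_1(y-y')^2\le1-c,$$
as one sees by restricting to $y$ near $0$ and $y'\in[1/20,1/10]$.

Let $\zeta$ be $\Phi\mathbf 1_{\{|\Phi|\le\sigma\}}$ minus its mean. Then $|\zeta|\le2\sigma$, $\|\zeta\|\le1$, and
$$\zeta=\Phi-1/m'-\xi,\qquad \textstyle\int\xi=0,\quad\|\xi\|_1\le2v,\quad\|\xi\|_\infty\le2.$$
Therefore $\Gamma=\zeta*\zeta$ is within $e^{-cd}$ of $\Psi$ in both $L^2$ and $L^\infty$. Call $y,y'$ *close* if $|\Gamma(y-y')|>\sigma$. The points close to a given point fill a volume of at most $v$.

Set
$$\theta=n/m',\qquad \beta=(1+\varepsilon/4)/\theta,\qquad A=d^{(1-\varepsilon/16)d/2}.$$
Then $\beta^2\theta\le(1-\varepsilon/8)d\log d$, $|\beta\zeta|\le d^{-8}$ and $Av\le d^{-cd}$. Enumerate $T$ as $t_1,\dots,t_n$, and define $W_0=1$ and
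$$
W_k(y)=W_{k-1}(y)+\beta\zeta(y-t_k)W^\circ_{k-1}(y),\qquad W_k^\circ=W_k\mathbf 1_{\{W_k\le A\}}.
$$
For each $y$ this is a martingale with $0<W_k\le2A$. Write $W_k^\dagger=W_k-W_k^\circ$ for its stopped part.

**Lemma III.2.** *Let $s\le d$ and let $y_1,\dots,y_s$ be any points. Put $\chi_i=1$ if $y_i$ is close to some $y_j$ with $j<i$, and $\chi_i=0$ otherwise. For $k\le n$,*
$$
\mathbb E\prod_iW_k(y_i)\le2\prod_i(1+2A\chi_i),\qquad \mathbb E\prod_iW_k^\dagger(y_i)\le2\prod_i(d^{-cd}+2A\chi_i).
$$

*Proof.* Bound the factors with $\chi_i=1$ by $2A$. We may then assume that no two points are close.

Let $1\le\gamma\le2$ and $u_i=\beta\zeta(y_i-t)$, with $t$ uniform. One step multiplies $\prod W(y_i)^\gamma$ by $\prod(1+u_i)^\gamma$, taken over the indices not yet stopped. We have $\mathbb Eu_i=0$, $\mathbb Eu_i^2\le\beta^2/m'$, and $|\mathbb Eu_iu_j|\le\sigma\beta^2/m'$ for $i\ne j$. By Taylor's formula, the mean of this factor is at most
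$$1+\frac{\beta^2}{m'}\Big(\frac{s\gamma(\gamma-1)}2+Cs^2\sigma+Cs^3d^{-8}\Big).$$
Consequently
$$\mathbb E\prod W_k(y_i)^\gamma\le2\exp\big(s\gamma(\gamma-1)\beta^2\theta/2\big).$$
The choice $\gamma=1$ proves the first claim. For the second, take $\gamma=1+\varepsilon/32$. Then $W^\dagger\le A^{1-\gamma}W^\gamma$ and $\gamma\beta^2\theta/2-\log A\le-cd\log d$. ∎

**Lemma III.3.** *Let $p=2\lceil\log^2d\rceil$, and define $R$ by*
$$(\Phi*W_n)(x)=1-\beta\theta+\beta\sum_{k=1}^n\Psi(x-t_k)+R(x). \tag{III.2}$$
*Then $\mathbb E|R(x)|^p\le e^{-cdp}$ for every $x$.*

*Proof.* Write $\Phi_x=\Phi(\cdot-x)$ and $\zeta_t=\zeta(\cdot-t)$. For a weight $0\le w(y,y')\le|\Phi_x(y)\Phi_x(y')|$, put
$$I(w)=\iint w,\qquad Z_k(w)=\iint w(y,y')W_k(y)W_k(y').$$
Expand the powers below, apply Lemma III.2, and integrate the variables from last to first. A variable carrying the factor $2A\chi_i$ contributes at most $2Adv\le d^{-cd}$, and any other contributes at most $\|\Phi\|_1=d^{o(d)}$. A pair in which neither variable carries this factor contributes $I(w)$. Bounding the first pair simply by $(1+2A)I(w)$, we get
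$$
\mathbb EZ_k(w)^{p/2}\le d^d\,I(w)\big(I(w)+d^{-cd}\big)^{p/2-1},\qquad \mathbb E\Big(\int|\Phi_x|W_k^\dagger\Big)^p\le d^{-cdp}. \tag{III.3}
$$

We use the Burkholder–Rosenthal inequality for martingale differences $\Delta_k$ in a Hilbert space [20]. With $\mathbb E_{k-1}$ denoting conditional expectation given the past, it states that
$$
\mathbb E\Big\|\sum\Delta_k\Big\|^p\le(Cp)^p\Big[\mathbb E\Big(\sum\mathbb E_{k-1}\|\Delta_k\|^2\Big)^{p/2}+\sum\mathbb E\|\Delta_k\|^p\Big]. \tag{III.4}
$$
Apply it first to the $L^2$-valued martingale $\Phi*(\Phi_x(W_k-1))$. Its differences satisfy
$$\mathbb E_{k-1}\|\Delta_k\|^2\le\beta^2Z_{k-1}(w)/m',\qquad\|\Delta_k\|^2\le\beta^2Z_{k-1}(w_{t_k}),$$
where
$$w=|\Phi_x(y)\Phi_x(y')|\,|(\Gamma\Psi)(y-y')|,\qquad w_t=|(\Phi_x\zeta_t)(y)(\Phi_x\zeta_t)(y')\Psi(y-y')|.$$
By (III.1) and $\|\Gamma-\Psi\|\le e^{-cd}$, we have $I(w)\le e^{-cd}$. The arithmetic-geometric mean inequality gives
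$$I(w_t)\le\iint\Phi_x(y)^2\zeta_t(y')^2|\Psi(y-y')|\le\|\Phi\|_4^2\le e^{-cd}.$$
Also $\int I(w_t)\,dt\le\|\Phi\|_1^2$.

Since $d^{d/p}=e^{o(d)}$, (III.3), (III.4) and Minkowski's inequality bound the $p$-th moment of this martingale by $e^{-cdp}$. The second part of (III.3) controls the stopped part. Hence
$$X_k=\|\Phi*(\Phi_x(W_k^\circ-1))\|\quad\text{satisfies}\quad\mathbb EX_k^p\le e^{-cdp}.$$

Finally, $R(x)=\beta\sum_kY_k(t_k)$, where
$$Y_k=(\Phi-1/m')*\big(\Phi_x(W^\circ_{k-1}-1)\big)-\xi*(\Phi_xW^\circ_{k-1}).$$
The function $Y_k$ depends only on $t_1,\dots,t_{k-1}$ and has mean zero. Its first term has at most $2m'$ frequencies. So both $\|Y_k\|$ and $\|Y_k\|_\infty$ are at most $2X_{k-1}+2Av$. A second use of (III.4) finishes the proof. ∎

By Markov's inequality, $(\operatorname{avg}|R|^p)^{1/p}\le e^{-cd}$ with probability at least $1-e^{-d}$. On this event, suppose that $\tilde q$ is as in Lemma III.1. Pair (III.2) with $\tilde q$, which vanishes on $T$, and apply Hölder's inequality:
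$$
0\le\operatorname{avg}(\tilde qW_n)=-\frac\varepsilon4+\operatorname{avg}(\tilde qR)\le-\frac\varepsilon4+(2d^2+2)^{d/p}e^{-cd}<0.
$$
This contradiction proves Theorem II.2.

## IV. Proof of Theorems II.4 and II.5

Let $H$ be the space of real trigonometric polynomials on $\mathbb T$ of degree at most $f_c$. Put
$$K_1(x)=\frac{\sin\pi x}{M\sin(\pi x/M)},\qquad K=K_1^{\otimes d},\qquad\varphi_x=K(\cdot-x).$$
Then $\|\varphi_x\|=1$ and $u(x)=\langle u,\varphi_x\rangle$ for $u\in H$. Bernstein's inequality gives $\|\partial_au\|_\infty\le\pi\|u\|_\infty$.

In this section $f_c\le d^8$, so $3^d\le m\le d^{9d}$. We set
$$D=\exp(\log^3d),\qquad\tau=\exp(-\log^4d).$$

**Proposition IV.1.** *Let $c_1>0$ and $\eta=\eta(\varepsilon)\in(0,1/4)$ be small enough. Assume either*

*(A) $n\le c_1m/(d\log d)$, or*

*(B) $f_c\le d^\eta$ and $n\le(1-\varepsilon)m/(d\log d)$.*

*Then the following hold with probability at least $1-e^{-d}$. In case (A) with $f_c>d^{1/4}$, they hold with probability at least $1-d^{-15d}$.*

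1. *The set $T$ is $d^{-30}$-separated, and $\omega_T(x)\ge d^{-C}\min\{1,\operatorname{dist}(x,T)^2\}$.*
2. *Some $q\in H$ vanishes on $T$ and satisfies $c\,\omega_T\le q\le3$.*
3. *For each $t\in T$ and each unit jet, some $u\in H$ with $\|u\|_\infty\le e^{2d}$ has that jet at $t$ and zero jets on the rest of $T$.*

Statement 2 proves Theorem II.5, because
$$\int q\,d\nu=\int q\,d(\nu-\mu)\le6\operatorname{cond}(g)\delta.$$
When $\delta=0$, it forces $\nu$ to be supported on $T$, and linear independence gives $\nu=\mu$. This proves Theorem II.4, and also Theorem II.3 for $f_c\le d^8$.

### A. Interpolation on random subspaces

A certificate must meet $d+1$ conditions at each source. The next lemma shows that only the value conditions contribute to its fluctuations, to leading order.

Let $B_1,\dots,B_N\subset H$, with $N\le m$, be random subspaces of dimension at most $d^C$. Let $e_k\in B_k$ satisfy $\|e_k\|\le D$, and suppose that $(B_k,e_k)$ is adapted to a filtration. Write $J_k:H\to B_k$ for the orthogonal projection. We make three assumptions.

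- **(a)** There are constants $\kappa_k,\theta_k,\mu_k$ such that, for all unit vectors $u$,
$$\mathbb E_{k-1}\|J_ku\|^2\le\kappa_k,\qquad\mathbb E_{k-1}\langle e_k,u\rangle^2\le\theta_k,\qquad\mathbb E_{k-1}\|J_ku\|^4\le\mu_k.$$
Here $\sum\kappa_k\le\alpha:=C/\log d$ and $\sum\theta_k\le\theta$, where $d^{-2}\le\theta\le1/2$. Also $\sum(\mu_k+\kappa_k^2+\theta_k^2)\le e^{-ad}$ for a fixed $0<a<1$.
- **(b)** $\|J_jJ_k^T\|\le\tau$ for $j\ne k$.
- **(c)** A deterministic subset $\mathcal V$ of the unit ball contains every possible unit vector of every $B_k$. It has an $e^{-d}$-net of size at most $\exp(d^C)$.

**Lemma IV.2.** *With probability at least $1-d^{-20d}$, there is a linear map $L:\bigoplus B_k\to H$ such that $J_kL(b_1,\dots,b_N)=b_k$ and $\|L\|\le e^d$. Moreover, for every $v\in\mathcal V$ with $\max_k\|J_kv\|\le\tau$,*
$$
\sum_k\langle Le_k,v\rangle^2\le(1+C\alpha)\theta\|v\|^2+\tau^{1/3},\qquad\max_k|\langle Le_k,v\rangle|\le\tau^{1/3}. \tag{IV.1}
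$$

*Proof.* **Step 1: construction.** Start from $Q_0=I$ and $L_0=0$. At step $k$, write $Q=Q_{k-1}$ and $J=J_k$. Call the step *accepted* if $\|JQJ^T-I\|\le\tau$, and let $\chi$ be the indicator of this event. Define
$$
A=\mathbb E_{k-1}\big[\chi J^T(JQJ^T)^{-1}J\big],\qquad\tilde Q=Q+QAQ,\qquad W=\chi\,\tilde QJ^T(J\tilde QJ^T)^{-1},
$$
$$
U_k=(I-WJ)(I+QA),\qquad Q_k=U_kQ,\qquad L_k(b,b_k)=U_kL_{k-1}b+Wb_k.
$$
We have $0\preceq A\preceq2\kappa_kI$. Since $Q_k$ is a Schur complement, $0\preceq Q_k\preceq\tilde Q$. Hence $\|\tilde Q\|\le1+C\alpha$ at all steps.

If the first $k$ steps are accepted, induction shows that $J_jQ_k=0$ and that $J_jL_k$ is the $j$-th coordinate map, for all $j\le k$. The factor $I+QA$ cancels the drift. Indeed, $\mathbb E_{k-1}[WJ]=QA+O(\kappa_k^2)$, so
$$\mathbb E_{k-1}U_k=I+O(\kappa_k^2). \tag{IV.2}$$

**Step 2: the norm of $L_k$.** Put $Z=W-\chi J^T$, so that $JZ=0$. On an accepted step, $Z^TZ=W^TW-I\preceq C\alpha I$. By (a), $\mathbb E_{k-1}ZZ^T\preceq C\kappa_kI$.

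Let $\tilde L=(I+QA)L_{k-1}$, $u=\tilde Lb$ and $y=Ju-b_k$. On an accepted step,
$$
\begin{aligned}
\|L_k(b,b_k)\|^2&=\|b_k\|^2+\|u\|^2-\|Ju\|^2-2\langle Z^Tu,y\rangle+\|Zy\|^2\\
&\le\|u\|^2+4\|Z^Tu\|^2+2\|b_k\|^2.
\end{aligned}
$$
The last bound is trivial on other steps. Thus
$$L_k^TL_k\preceq\tilde L^T(I+4ZZ^T)\tilde L\oplus2I.$$

Take $s=\lfloor\log^{3/2}d\rfloor$ and $S_k=\operatorname{tr}(L_k^TL_k)^s$. We use the Lieb–Thirring inequality $\operatorname{tr}(Y^{1/2}XY^{1/2})^s\le\operatorname{tr}(X^sY^s)$, valid for $X,Y\succeq0$ [21], together with
$$(I+4ZZ^T)^s\preceq I+4s(1+C\alpha)^sZZ^T.$$
They give
$$\mathbb ES_k\le\big(1+Cs(1+C\alpha)^s\kappa_k\big)\mathbb ES_{k-1}+2^sd^C.$$
Since $s\alpha=O(\sqrt{\log d})$, it follows that $\mathbb ES_k\le d^{10d}$. By Markov's inequality and a union bound,
$$\max_k\|L_k\|\le e^{ad/100} \tag{IV.3}$$
except with probability $d^{-21d}$.

**Step 3: martingales.** Let $\mathcal L_k$ have columns $L_ke_1,\dots,L_ke_k$. Fix $v\in\mathcal V$ and put $z_k=W^Tv$. If $u$ is determined before step $k$, then $Y_k=\langle v,(U_k-I)u\rangle$ satisfies
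$$|Y_k|\le\|z_k\|\|J_ku\|+C\kappa_k\|u\|,\qquad\|z_k\|\le2\|J_k\tilde Qv\|. \tag{IV.4}$$
By (IV.2) and (a), its conditional mean is $O(\kappa_k^2\|u\|)$ and its conditional second moment is $O((\mu_k+\kappa_k^2)\|u\|^2)$.

We use three choices of $u$: the vector $Q_{k-1}v'$ with $v'\in\mathcal V$, the $i$-th column of $\mathcal L_{k-1}$, and $\mathcal L_{k-1}\mathcal L_{k-1}^Tv$. We replace $u$ by zero if it is undefined or if $L_{k-1}$ violates (IV.3). As a fourth sequence we take
$$Y_k=\langle\tilde Qv,e_k\rangle^2-\mathbb E_{k-1}\langle\tilde Qv,e_k\rangle^2.$$
All four satisfy $\sum_k(|\mathbb E_{k-1}Y_k|+\mathbb E_{k-1}Y_k^2)\le e^{-cd}$.

Freedman's inequality [22] states that a martingale with increments bounded by $b$ and total conditional variance at most $V$ ever exceeds $x$ with probability at most $\exp(-x^2/(2V+2bx))$. Apply it after truncating $Y_k$ at $Cb$, where $b\in\{\tau,\tau^2\}$. The truncation changes the total drift by at most $e^{-cd}/b$. Except with probability $\exp(-\tau^{-1/3})$, we obtain for all $k$
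$$\max_{j\le k}|Y_j|\le Cb\quad\Longrightarrow\quad\Big|\sum_{j\le k}Y_j\Big|\le\tfrac12b\tau^{-1/2}. \tag{IV.5}$$

A union bound gives (IV.5) for all $i$ and all $v,v'$ in the net. Under (IV.3), moving a vector to the net changes each increment and each final quantity below by at most $e^{-d/2}$. The next step therefore applies to all of $\mathcal V$.

**Step 4: induction.** Call $v\in\mathcal V$ *$k$-far* if $\|J_jv\|\le\tau$ for all $j\le k$. We claim that the first $k$ steps are accepted, that (IV.1) holds for $L_k$ and all $k$-far $v$, and that
$$|\langle v,(Q_k-I)v'\rangle|\le\tau^{3/2}\quad\text{for all $k$-far }v,v'. \tag{IV.6}$$

Assume the claim for all smaller indices, and let $j\le k$. By (b), the unit vectors of $B_j$ are $(j-1)$-far. Hence, for $k$-far $v$,
$$\|J_jQ_{j-1}J_j^T-I\|\le\tau^{3/2},\qquad\|J_j\mathcal L_{j-1}\|^2\le2\theta,\qquad\|J_jQ_{j-1}v\|\le2\tau.$$
So step $j$ is accepted and $\|z_j\|\le3\tau$.

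By (IV.4), the first sequence has increments $O(\tau^2)$, and (IV.5) gives (IV.6). The other three sequences have increments $O(\tau)$, so their sums are at most $\tau^{1/2}$ in modulus. The $i$-th coordinate of $\mathcal L_j^Tv$ starts at $\langle z_i,e_i\rangle=O(\tau D)$ and then follows the second sequence. This proves the second bound in (IV.1).

At step $j$ we have $\langle v,(\tilde Q-Q_j)v\rangle\ge\|z_j\|^2/2$. Summing and using (IV.6) gives
$$\sum_{j\le k}\|z_j\|^2\le C\alpha\|v\|^2+2\tau^{3/2}. \tag{IV.7}$$
Now expand
$$
\|\mathcal L_j^Tv\|^2-\|\mathcal L_{j-1}^Tv\|^2=2\langle v,(U_j-I)\mathcal L_{j-1}\mathcal L_{j-1}^Tv\rangle+\|\mathcal L_{j-1}^T(U_j-I)^Tv\|^2+\langle z_j,e_j\rangle^2.
$$
The first terms sum to $O(\tau^{1/2})$. The second term is at most $4\theta\|z_j\|^2+C\kappa_j^2\|\mathcal L_{j-1}\|^2$, so (IV.7) controls its sum.

The third term equals $\langle\tilde Qv,e_j\rangle^2+O(\tau^{3/2}D^2\|z_j\|^2)$. By (a) and the fourth sequence, these terms sum to at most $(1+C\alpha)\theta\|v\|^2+O(\tau^{1/2})$. This proves the first bound in (IV.1) and closes the induction. Take $L=L_N$. ∎

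### B. Subspaces attached to clusters

Put $\hat x_a=\min\{1,|x_a|\}$ and $\varrho(x)^2=\sum_a\hat x_a^2$. Then $\varrho(x-y)$ is a metric, and $|K_1(x_a)|\le e^{-c\hat x_a^2}$. Two points are *linked* if their $\varrho$-distance is at most $\log^3d$. With $s=d/\log^6d$, the points linked to a given point fill a volume of at most
$$e^d\int e^{-s\varrho^2}\le e^d\big(\sqrt{\pi/s}+Me^{-s}\big)^d\le d^{-2d/5}. \tag{IV.8}$$

A *cluster* of a finite set is a connected component under linking. Let $r=1$ if $f_c\le d^{1/4}$, and $r=100$ otherwise. A set is *regular* if three conditions hold:

- every cluster has at most $r$ points;
- any two points differ by at least $d^{-30}$ in some coordinate;
- at most $me^{-d}$ clusters have more than one point.

Consider a sample of at most $m$ independent uniform points. Counting spanning trees, pairs, and families of $j=\lceil me^{-d}\rceil$ disjoint linked pairs bounds the three failure probabilities by
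$$Cm\,d^{-2rd/5},\qquad m(2d^{-30})^d,\qquad(em\,d^{-2d/5}/j)^j.$$
Their sum is at most $d^{-d/10}$ if $r=1$, and at most $d^{-19d}$ if $r=100$.

Let $\|u\|_*=\max_k|\int u(x)e^{-2\pi ik\cdot x/M}dx|$. In degree at most $f_c$ we have $\|u\|_\infty\le\|u\|\le\|u\|_*\le\|u\|_1$. An *atom at $y$* is a product $\prod_au_a(x_a)$ of possibly complex polynomials of degree at most $f_c$ such that

- $\|u_a\|_*\le C$ for all $a$, and
- $\|u_a-K_1(\cdot-y_a)\|_*\le C/d$ for all but $2r$ indices $a$.

The derivatives $\partial^\beta\varphi_y$ with $|\beta|\le2r$ are atoms. For atoms $u$ at $y$ and $u'$ at $y'$, multiplying over the coordinates gives
$$\|u\|_*\le C,\qquad|\langle u,u'\rangle|\le Ce^{-c\varrho(y-y')^2}. \tag{IV.9}$$

**Lemma IV.3.** *For each cluster $S$ of a regular set, there are a subspace $B\subset H$ of dimension at most $d^C$ and a vector $e\in B$ with the following properties.*

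1. *Each unit vector of $B$ is a combination of atoms at points of $S$, with coefficients of $\ell_1$ norm at most $D$. Also $\|e\|\le D$.*
2. *$B$ contains $V=\operatorname{span}\{\varphi_y,\partial_a\varphi_y:y\in S,\ a\le d\}$. Any jets on $S$ of size at most one are attained by an element of $V$ of norm at most $d^C$.*
3. *$|e|\le1$, $e=1$ on $S$, and $1-e\ge c\,\omega_S$.*
4. *If $|S|>1$, then $\operatorname{dist}(\partial^\beta\varphi_y,B)\le\exp(-\log^2d)$ for $y\in S$ and $|\beta|<2r$.*

*Proof.* If $S=\{y\}$, take $B=V$ and $e=\varphi_y$. Otherwise $f_c>d^{1/4}$. Let $G_1$ be the Fejér kernel of degree $\lfloor f_c/r\rfloor$ with $G_1(0)=1$, and let $G=G_1^{\otimes d}$. Then
$$0\le G_1(x)\le e^{-c\hat x^2},\qquad1-G_1(x)\le C\hat x^2,\qquad\|G_1\|_1\le C.$$

*Jets.* Fix $y\in S$. For each other $y'\in S$, choose a coordinate $a$ in which the two points differ by at least $d^{-30}$. In $\varphi_y$, replace $K_1$ by $G_1$ in the chosen coordinates. Multiply this function, or one of its first partial derivatives, by all the factors $1-G_1(x_a-y'_a)$.

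The resulting $d+1$ elements of $H$ have norm at most $C$ and zero jets on $S\setminus\{y\}$. Their jets at $y$ form a matrix that is diagonal apart from one bounded column, with diagonal entries at least $d^{-C}$ in modulus. So the spanning vectors of $V$ have a dual system of norm at most $d^C$. This gives the interpolation statement in 2. It also shows that unit vectors of $V$ have coefficients at most $d^C$.

*A peak function of small norm.* The function
$$h_0=1-\prod_{y\in S}(1-G(\cdot-y))$$
lies in $H$, is non-negative, and has property 3. Its norm, however, may be exponential in $d$. For any fixed $C_*$, we approximate it uniformly within $O(d^{-C_*})$ by a combination of atoms with $\ell_1$ norm $\exp(O(\log^2d))$.

It suffices to treat one term $P=\prod_{y\in S'}G(\cdot-y)=\prod_aP_a(x_a)$, translated so that $0\in S'$. Put $\Delta_a=\sum_{y\in S'}\hat y_a^2$ and $\Delta=\sum_a\Delta_a$. The triangle inequality gives $\|P\|_\infty\le e^{-c\Delta}$, so we may assume $\Delta=O(\log d)$. For complex $z$, define
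$$P^{(z)}(x)=\prod_a\big((1-z)K_1(x_a)+zP_a(x_a)\big).$$
This is an atom when $|z|\le1/d$, and $P^{(1)}=P$.

If $z$ is within $\rho$ of $[0,1]$, the $a$-th factor has modulus at most $e^{-c\hat x_a^2}+C\rho(\hat x_a^2+\Delta_a)$. For a small fixed $\rho$, this is at most $1+C\Delta_a$. So $|P^{(z)}|\le d^{O(1)}$ on a fixed neighborhood of $[0,1]$.

In that neighborhood, the disc $|z|\le1/d$ has harmonic measure at least $c/\log d$ as seen from $1$. This follows by comparison with an annulus and Harnack's inequality. For every complex measure $\lambda$, the two-constants theorem applied to $z\mapsto\int P^{(z)}d\lambda$ now gives
$$\Big|\int P\,d\lambda\Big|\le d^{-C_*}\|\lambda\|_{TV}+e^{O(\log^2d)}\max_{|z|\le1/d}\Big|\int P^{(z)}d\lambda\Big|.$$
By the Hahn–Banach theorem, this is the required approximation of $P$. Summing the terms and taking real parts gives an approximant $h_1\in H$ of $h_0$.

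*The subspace.* Project $h_1$ and the vectors $\partial^\beta\varphi_y$, for $y\in S$ and $|\beta|<2r$, onto $V^\perp$. Use the projections as the columns of a matrix. Let $B$ be spanned by $V$ and the left singular vectors with singular value at least $\exp(-\log^2d)$. Then $B$ satisfies 1 and 4, and $h_1$ is within $\exp(-\log^2d)$ of $B$.

To obtain $e$, project $h_1$ onto $B$ and add the element of $V$ that makes its jets on $S$ equal to those of $h_0$. Then $\|e\|\le D$, and Bernstein's inequality gives
$$|e(x)-h_0(x)|\le d^{C-C_*}\min\{1,\operatorname{dist}(x,S)^2\},$$
with $C$ independent of $C_*$. Separation gives $\omega_S(x)\ge d^{-C}\min\{1,\operatorname{dist}(x,S)^2\}$. A large $C_*$ therefore yields 3. ∎

We also need the inequality
$$\int u^4\le0.99^d\|u\|^4,\qquad u\in H. \tag{IV.10}$$
In one dimension, let $\|u\|=1$, so that $|u|\le1$ and $|u'|\le\pi$. If $\max|u|\le0.9$, the claim is clear. Otherwise $|u|$ also takes a value below $0.6$, because $M\ge3$. It then lies in $[0.6,0.9]$ on a set of length at least $0.3/\pi$, whence $\int u^2(1-u^2)>0.01$. Minkowski's integral inequality extends the bound one coordinate at a time.

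### C. Proof of Proposition IV.1

**The ghost sample.** Let $\theta_0$ be the assumed bound on $n/m$. Put $\Lambda=400$ in case (A) and $\Lambda=\lceil20/\varepsilon\rceil$ in case (B). Draw a sample $X$ of $\Lambda n$ uniform points. We will realize $T$ as a uniformly random $n$-subset of $X$.

Condition on the partition of $X$ into clusters $S_k$ and on the relative positions inside each cluster, and assume that $X$ is regular. Build $(B_k,e_k)$ from Lemma IV.3 for each shape, and translate it with the cluster. The translations are jointly uniform, subject only to different clusters being unlinked. By (IV.8), each has density at most $(1+o(1))/m$ given the others, and hence also given the earlier ones.

For $b\in H$, the function $t\mapsto\langle b(\cdot-t),u\rangle$ lies in $H$ and has norm at most $\|b\|_*\|u\|$. Using (IV.9) and (IV.10), we may therefore take

- $\kappa_k=Cd/m$ and $\theta_k=(1+o(1))/m$ for single points;
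- $\kappa_k=\theta_k=D^5/m$ for the at most $me^{-d}$ larger clusters;
- $\mu_k=D^5\,0.99^d/m$ for all clusters.

So (a) holds with $\theta=(1+o(1))\Lambda\theta_0$. Assumption (b) follows from (IV.9).

**Test vectors.** Let $\Pi_k^\perp$ be the projection onto $B_k^\perp$. A point $x$ is within $\varrho$-distance $\frac12\log^3d$ of at most one cluster $S_k$. Put $v_x=\Pi_k^\perp\varphi_x$ if there is such a cluster, and $v_x=\varphi_x$ otherwise. The *global family* is $\{v_x:x\in\mathbb T\}$.

Fix constants $\rho_1\ge1$ and $C_*$. Below, $\partial_w$ denotes the derivative with respect to the center in a unit direction $w$. The *local family* consists of
$$\Pi_k^\perp\partial_w^j\varphi_x\qquad(\operatorname{dist}(x,S_k)\le\rho_1,\ j\le2r),$$
$$d^{C_*}\Pi_k^\perp\partial_w^j\varphi_y\qquad(y\in S_k,\ |S_k|>1,\ j<2r).$$

By Khintchine's inequality in the frequency variable and statement 4 of Lemma IV.3, these vectors are bounded and Lipschitz in $(x,w)$, with absolute constants. Each family thus has $\delta'$-nets of size $e^{\lambda_0}(\delta')^{-2d}$ for all $\delta'\le1$, where
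$$\lambda_0=2\log m+\tfrac d2\log d+Cd\quad\text{(global)},\qquad\lambda_0=\log m+C_{\rho_1}d\quad\text{(local)}.$$

By (IV.9), every test vector satisfies $\|J_kv\|\le\tau^2$ for all $k$. Let $\mathcal V$ contain the unit spheres of the $B_k$, together with a small fixed multiple of the test vectors and their differences, for all possible translations. Then (c) holds, and we work on the event of Lemma IV.2.

**Random labels.** Mark each point of $X$ independently with probability $1/\Lambda$. Call a cluster *active* if it contains a marked point. Activate further clusters independently, so that each is active with probability exactly $p=r/\Lambda$. Set $\sigma_k=1$ for active clusters and $\sigma_k=-p/(1-p)$ for the others. Given $X$, these labels are independent and centered. Define
$$h=\sum_k\sigma_kLe_k,\qquad q_X=1-h.$$

Put $\theta'=(1+o(1))r\theta_0/(1-p)$. Let $v$ be a test vector or a difference of two, and let $\lambda\le d^4$. Bernstein's probability inequality and (IV.1) give
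$$\mathbb P\big(|\langle h,v\rangle|>\sqrt{2\theta'\lambda}\,\|v\|+\tau^{1/7}\,\big|\,X\big)\le2e^{-\lambda}.$$

Fix $0<\rho<1$ and chain along nets at the scales $\rho2^{-j}$, $0\le j\le d^2$. At level $j$, use the exponent $\lambda_0+\lambda+2d\log(2^j/\rho)+j$. The remainder below the last scale is $o(1)$, since $\|h\|\le e^dD\sqrt m$. For $\lambda=O(d\log d)$, with probability at least $1-4e^{-\lambda}$, each family satisfies
$$\sup|\langle h,v\rangle|\le(\sup\|v\|+C\rho)\sqrt{2\theta'(\lambda_0+\lambda+C_\rho d)}+o(1). \tag{IV.11}$$

In case (A), take $\rho_1=1$ and $\lambda=30d\log d$. Both suprema are then at most $\gamma=C\sqrt{c_1}$.

In case (B), take $\lambda=\log(m+1)+2d$. Choose $\rho_1$ so that $|K(x)|\le\varepsilon/10$ for $|x|\ge\rho_1$, which is possible because $|K(x)|\le(1+c|x|^2)^{-1/2}$. Here
$$\theta'\le\frac{1-0.9\varepsilon}{d\log d},\qquad\log m\le\eta d\log d+2d.$$
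For small $\rho$ and $\eta$, the global supremum is at most $1-\varepsilon/3$. The local supremum is at most $\gamma=C\sqrt\eta+o(1)$. In both cases, $\gamma$ can be made as small as we wish.

**Positivity.** Near $S_k$ we have $h(x)=\sigma_ke_k(x)+\langle h,v_x\rangle$, and away from all clusters $h(x)=\langle h,v_x\rangle$. Hence $q_X\le3$. The function $x\mapsto\langle h,\Pi_k^\perp\varphi_x\rangle$ has zero jets on $S_k$, so $q_X$ vanishes on the active clusters.

Suppose that $s=\operatorname{dist}(x,S_k)\le1$ for an active cluster. Taylor's formula bounds $|\langle h,v_x\rangle|$ by $\gamma s^2$ if $|S_k|=1$, and by $C\gamma(s^{2r}+d^{-C_*}s^2)$ otherwise. For large $C_*$, both bounds are at most $C\gamma\,\omega_{S_k}(x)$. Statement 3 of Lemma IV.3 then gives $q_X(x)\ge c\,\omega_{S_k}(x)$.

If $1<s\le\rho_1$, the same statement and the local bound with $j=0$ give $q_X(x)\ge c$. At every other point, the term $\sigma_ke_k(x)$ is absent, or is at most $1/3$ in case (A) and $\varepsilon/10$ in case (B). The global bound again gives $q_X(x)\ge c$. Altogether,
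$$c\,\omega_X\le q_X\le3.$$

**Removing the ghosts.** Condition on exactly $n$ points being marked, and let $T$ be the marked set. This event is independent of $X$. It has probability at least $1/(m+1)$, because $n$ is the mode of the binomial law. Our choices of $\lambda$ absorb this factor. The total failure probability is at most $Ce^{-2d}$, and at most $d^{-18d}$ in case (A) with $r=100$.

By Markov's inequality, outside the exceptional event allowed in the proposition, the construction succeeds with conditional probability at least $1/2$ given $T$. For such $T$, statement 1 follows from regularity. Statement 3 follows by applying $L$ to the vectors in statement 2 of Lemma IV.3.

For statement 2, choose the element of $H$ of least norm that vanishes on $T$ and lies between $c\,\omega_X$ and $3$, or zero if there is none. Let $q$ be its conditional expectation given $T$. For each $x$, the probability that $X\setminus T$ meets the unit ball around $x$ is at most the volume of that ball, which is $o(1)$. Hence $q(x)\ge(c/4)\,\omega_T(x)$. ∎

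## V. Proof of Theorem II.3

It remains to treat $f_c>d^8$. We glue certificates from windows of moderate size, correct the error, and then handle the few sources in windows that failed. Take $c_0=c_1/6$, and extend $T$ periodically to $\mathbb R^d$. All choices below are made $M$-periodically.

**Windows.** Put $\ell=2d^7+2d^6$. For $b\in\mathbb Z^d$, regard the window $b+[-\ell/2,\ell/2)^d$ as a torus with cutoff $d^7$. It has $m_0=(2d^7+1)^d\ge\ell^d/e$ frequencies, and its Nyquist interval lies between $1$ and $2$. Call the window *good* if its points satisfy statements 1–3 of Proposition IV.1. Let $q_b$ be its $\ell$-periodic certificate if it is good, and put $q_b=1$ otherwise.

Given their number, the points in a window are independent and uniform. Their expected number is less than half of $c_1m_0/(d\log d)$. Let $Y\subset T$ consist of the points that lie in some bad window. There are $m$ windows per period, so Chernoff's bound and the proposition give, per period,
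$$\mathbb E|Y|\le2m\,m_0\,d^{-15d}\le m\,d^{-6d}.$$
With probability at least $1-d^{-3d}$, we therefore have $|Y|\le md^{-3d}$.

**Gluing.** Define
$$\psi(x)=\prod_{a=1}^d\Big(\frac{\sin(x_a/d^5)}{x_a/d^5}\Big)^{2d^2},\qquad F(x)=\sum_{b\in\mathbb Z^d}\psi(x-b)q_b(x).$$
The frequencies of $\psi$ are at most $d^{-3}$ in each coordinate. Also $\psi\ge0$, $\psi(0)=1$, $\nabla\psi(0)=0$, and $\psi\ge1/2$ on $[-2,2]^d$.

The derivatives of $\psi$ of order at most two are bounded by $d^{Cd}\prod_a(1+x_a^2)^{-1}$, with an extra factor $e^{-d^2}$ when $\|x\|_\infty\ge\ell/3$. The sum of this envelope over any $d^{-30}$-separated set is at most $d^{Cd}$. Call a quantity *tiny* if it is at most $d^{Cd}e^{-d^2}$.

Let $t\in T\setminus Y$, and write $F=F'+F''$, where $F'$ collects the windows that contain $t$. Then $F'$ has zero jet at $t$, and $F''$ is tiny in $C^2$ on the unit ball around $t$. Thus $F$ has tiny jets on $T\setminus Y$.

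**Correction.** Let $b(x)$ be a lattice point nearest to $x$. Let $T_1\supset T\setminus Y$ be the set of $t\in T$ whose window $b(t)$ is good. This set is $d^{-30}$-separated.

For $t\in T_1$, take the $d+1$ functions that statement 3 provides in the window $b(t)$ for the coordinate jets, and multiply them by $\psi(\cdot-t)$. Each product has the prescribed jet at $t$, and zero jets at the other sources within sup-distance $\ell/3$. The map from coefficients to jets on $T_1$ therefore differs from the identity by a tiny operator on $\ell_\infty$.

Inverting this map gives a combination $u$, tiny in $C^2$, whose jets equal those of $F$ on $T\setminus Y$ and vanish on $T_1\cap Y$. So $q=F-u$ vanishes on $T\setminus Y$.

We check that $q>0$ off $T$. Let $t$ be a source nearest to $x$, and put $s=\min\{1,|x-t|\}$.

- If $s=1$, the window $b(x)$ gives $F(x)\ge d^{-C}$. If $s<1$ and $t\notin T_1$, the window $b(t)$ gives $F(x)\ge1/2$. In both cases $u(x)$ is tiny.
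- If $s<1$ and $t\in T_1\cap Y$, then $F(x)\ge d^{-C}s^2$, while $|u(x)|$ is at most a tiny multiple of $s^2$.
- If $s<1$ and $t\notin Y$, then $F'(x)\ge d^{-C}s^2$. The function $F''-u$ has zero jet at $t$, so its modulus is at most a tiny multiple of $s^2$.

**The remaining sources.** Let $\mathcal P_j$ be the space of polynomials of degree at most $j$ in each variable $z_a=e^{2\pi ix_a/M}$. Take $j=\lfloor M/d^2\rfloor$, so that $|Y|\le j^d$. Almost surely, evaluations at every subset of $T$ of size at most $j^d$ are independent on $\mathcal P_{j-1}$.

For each $x\notin Y$, some $p\in\mathcal P_j$ vanishes on $Y$ but not at $x$. Otherwise $p(x)=\sum_{y\in Y}\lambda_yp(y)$ would hold on $\mathcal P_j$. Testing with $(z_a-z_a(x))p'$, for $p'\in\mathcal P_{j-1}$, gives $\lambda_y(z_a(y)-z_a(x))=0$ for all $a$ and $y$. Then every $\lambda_y$ is zero, which is impossible for $p=1$.

Let $\{p_i\}$ be a basis of the elements of $\mathcal P_j$ that vanish on $Y$. The function $q\sum_i|p_i|^2$ is non-negative and $M$-periodic, and its zero set is exactly $T$. In each coordinate, its frequencies are at most
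$$\frac{d^7}{\ell}+d^{-3}+d^{-2}=\frac12-\frac1{2d+2}+d^{-3}+d^{-2}<\frac12.$$
It therefore belongs to $H$. Every solution of (I.2) with $\delta=0$ is then supported on $T$, and equals $\mu$ by linear independence. This proves Theorem II.3.

## VI. Conclusions

Convex programming recovers on the order of $m/(d\log d)$ randomly placed positive sources from $m$ low-frequency coefficients, whatever the size of the field of view. This is exponentially more than the standard sum-of-squares certificates allow, and a factor of $\log d$ less than the parameter count.

Some questions remain open. We proved that the leading constant is $1$ only for $f_c=d^{o(1)}$. For larger cutoffs it lies between $c_0$ and $1$, and closing this gap seems to require repairing rare peaks of the certificate locally. The noise bound is proved only for $f_c\le d^8$.

The theorems also require a large dimension, and they give no new numerical threshold for $d=2$ or $d=3$. Finally, they concern the exact program (I.2). We do not know whether an algorithm whose running time is polynomial in $m$, uniformly in $d$, can reach the same threshold.

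## References

[1] T. Bendory, "Robust recovery of positive stream of pulses," arXiv:1503.08782.

[2] V. I. Morgenshtern and E. J. Candès, "Super-resolution of positive sources: the discrete setup," *SIAM J. Imaging Sci.*, 2016.

[3] E. J. Candès and C. Fernandez-Granda, "Towards a mathematical theory of super-resolution," *Comm. Pure Appl. Math.*, 2014.

[4] D. L. Donoho, I. M. Johnstone, J. C. Hoch and A. S. Stern, "Maximum entropy and the nearly black object," *J. Roy. Statist. Soc. B*, 1992.

[5] Y. de Castro and F. Gamboa, "Exact reconstruction using Beurling minimal extrapolation," *J. Math. Anal. Appl.*, 2012.

[6] G. Schiebinger, E. Robeva and B. Recht, "Superresolution without separation," arXiv:1506.03144.

[7] Q. Denoyelle, V. Duval and G. Peyré, "Support recovery for sparse super-resolution of positive measures," *J. Fourier Anal. Appl.*, 2017.

[8] C. Poon and G. Peyré, "Multidimensional sparse super-resolution," *SIAM J. Math. Anal.*, 2019.

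[9] N. Diab and D. Batenkov, "Spectra of multivariate Vandermonde matrices and min-max error bounds for the high-dimensional super-resolution problem," arXiv:2610.24670.

[10] A. Fannjiang and W. Li, "Multidimensional Gradient-MUSIC: a global nonconvex optimization framework for optimal resolution," arXiv:2603.27379.

[11] X. Liu and N. D. Sidiropoulos, "Almost sure identifiability of constant modulus multidimensional harmonic retrieval," *IEEE Trans. Signal Process.*, 2002.

[12] S. Kunis, T. Peter, T. Römer and U. von der Ohe, "A multivariate generalization of Prony's method," *Linear Algebra Appl.*, 2016.

[13] H. García, C. Hernández, M. Junca and M. Velasco, "Approximate super-resolution of positive measures in all dimensions," arXiv:1809.05994.

[14] D. L. Donoho and J. Tanner, "Counting faces of randomly projected polytopes when the projection radically lowers dimension," *J. Amer. Math. Soc.*, 2009.

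[15] J. A. Tropp, "On the conditioning of random subdictionaries," *Appl. Comput. Harmon. Anal.*, 2008.

[16] G. Tang, B. N. Bhaskar, P. Shah and B. Recht, "Compressed sensing off the grid," *IEEE Trans. Inform. Theory*, 2013.

[17] Q. Li, A. Prater, L. Shen and G. Tang, "A super-resolution framework for tensor decomposition," arXiv:1602.08614.

[18] J. Batson, D. A. Spielman and N. Srivastava, "Twice-Ramanujan sparsifiers," *SIAM J. Comput.*, 2012.

[19] J.-P. Kahane, "Sur le chaos multiplicatif," *Ann. Sci. Math. Québec*, 1985.

[20] I. Pinelis, "Optimum bounds for the distributions of martingales in Banach spaces," *Ann. Probab.*, 1994.

[21] E. H. Lieb and W. E. Thirring, "Inequalities for the moments of the eigenvalues of the Schrödinger Hamiltonian and their relation to Sobolev inequalities," in *Studies in Mathematical Physics*, Princeton University Press, 1976.

[22] D. A. Freedman, "On tail probabilities for martingales," *Ann. Probab.*, 1975.
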